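\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Pleijel's theorem for Schrödinger operators: a counterexample, and a proof without Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a confining Schrödinger operator in $\R^d$, $d\ge2$, can attain equality in Courant's nodal domain theorem infinitely often. It can: in every dimension we construct a real-analytic potential with infinitely many Courant-sharp eigenvalues. For $d\ge3$ the potential may grow as fast as one wishes. On the other hand, Pleijel's finiteness theorem holds under polynomial growth bounds alone, with no regularity and no Weyl law. This covers every nonnegative polynomial potential with discrete spectrum. The positive results follow from a local lower bound for the nodal deficiency.
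\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $d\ge2$ and let $V\in L^\infty_{loc}(\R^d)$ be nonnegative. We always assume that $H_V=-\Delta+V$ has discrete spectrum $\la_1<\la_2\le\dots$, and $f_n$ stands for any real eigenfunction associated with $\la_n$. The nodal domains of $f$ are the components of $\{f\ne0\}$, and $\mu(f)$ is their number. Courant's theorem \cite{Cou} states that $\mu(f_n)\le n$. The difference $n-\mu(f_n)$ is the \emph{nodal deficiency}, and $\la_n$ is \emph{Courant-sharp} if the deficiency vanishes for some $f_n$.

We write $B_R=B(0,R)$. We let $W_d=(2\pi)^{-d}|B_1|$ be the Weyl constant, and $K_d$ the constant in the Faber--Krahn inequality $\la_1^D(\Om)\ge K_d|\Om|^{-2/d}$. Pleijel's constant $\gamma_d=K_d^{-d/2}/W_d$ is less than $1$ \cite{BM}.

\subsection{Past results}

Pleijel \cite{Ple} proved that the Dirichlet Laplacian on a bounded planar domain has finitely many Courant-sharp eigenvalues. He deduced this from the estimate
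\begin{equation}\label{eqPleijel}
\limsup_{n\to\infty}\frac{\mu(f_n)}n\le\gamma_d\,.
\end{equation}
It has been extended to manifolds \cite{Pee,BM}, to Neumann and Robin conditions \cite{Pol,Len}, to non-smooth spaces \cite{DFV} and to weakly degenerate operators \cite{FH}.

For Schrödinger operators, \eqref{eqPleijel} was proved for the harmonic oscillator in \cite{Cha} and for classes of radial potentials in \cite{CHH}. The closest earlier work is that of Charron and Léna \cite{CL}. In the confining case they obtain \eqref{eqPleijel} for $V\in C^1(\R^d)$ such that
\begin{equation}\label{eqCL}
C_1|x|^a\le V\le C_2|x|^b,\qquad|\nabla V|\le C_3|x|^c,\qquad \frac da+\frac c{3a}-\frac12<\frac db\,.
\end{equation}
All these proofs compare a bound on the total number of nodal domains with Weyl's law. Charron and Léna ask what happens when Weyl's law fails, as it does for Simon's potential $x^2y^2$ \cite{Sim}.

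\subsection{Aim of this paper}

We ask whether the finiteness of the Courant-sharp spectrum follows from confinement alone, and if not, which hypotheses it needs. The answer is that it can fail even for analytic potentials, while rough polynomial bounds on the growth are enough to ensure it.

\subsection{Main results}

Our first result is the counterexample.

\begin{theorem}\label{thmCounter}
For every $d\ge2$, there is a real-analytic potential $V\ge0$, tending to $+\infty$ at infinity, such that $H_V$ has infinitely many simple Courant-sharp eigenvalues. If $d\ge3$, then $V$ can be chosen larger than any given continuous function.
\end{theorem}

The second result assumes nothing on the regularity of $V$ or on the asymptotics of $\la_n$.

\begin{theorem}\label{thmPoly}
Suppose that, for some $a,b,C>0$,
\begin{equation}\label{eqHyp}
V(x)\le C(1+|x|)^b,\qquad \int|x|^ag^2\le C\int\left(|\nabla g|^2+(V+1)g^2\right)\quad\text{for all }g\in C_c^\infty(\R^d)\,.
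\end{equation}
Then there is $c>0$ such that $n-\mu(f_n)\ge c\,\la_n^{\frac d2+\frac db}$ for all large $n$. In particular, only finitely many eigenvalues are Courant-sharp. If $a=b$, then $\limsup\mu(f_n)/n<1$.
\end{theorem}

The first condition in \eqref{eqCL} implies \eqref{eqHyp}, so the other two are not needed for finiteness. Moreover, \eqref{eqHyp} allows $V$ to vanish on unbounded sets.

\begin{corollary}\label{corPoly}
If $V\ge0$ is a polynomial and $H_V$ has discrete spectrum, then only finitely many eigenvalues are Courant-sharp. For $V=x^2y^2$ on $\R^2$, estimate \eqref{eqPleijel} holds.
\end{corollary}

For arbitrary potentials, Courant-sharp eigenfunctions must be extremely small on compact sets, and the deficiency is always unbounded.

\begin{theorem}\label{thmGeneral}
Let $V\in L^\infty_{loc}(\R^d)$ be any nonnegative potential for which $H_V$ has discrete spectrum.
\begin{enumerate}
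\item Let $R,C>0$. If $n$ is large enough, $\mu(f_n)=n$ and $\|f_n\|_{L^2}=1$, then
\[\|f_n\|_{L^2(B_R)}\le\exp\big(-\exp(C\la_n^{1/4})\big)\,.\]
\item Every orthonormal eigenbasis satisfies $\limsup\,\la_n^{-d/2}\big(n-\mu(f_n)\big)=+\infty$.
\end{enumerate}
\end{theorem}

The last three statements come from one local inequality.

\begin{definition}\label{defAdm}
Let $f$ be an eigenfunction with eigenvalue $\la$. An open cube $Q$ of side $s$ is \emph{$(\eps,A)$-admissible for $f$, with wave number $k>0$}, if there is $M\ge3$ such that
\begin{enumerate}
\item[(a)] $|\la-V-k^2|\le\eps k^2$ in $Q$;
\item[(b)] $\sup_Q|f|\le e^M\sup_{B(x,1/k)}|f|$ whenever $B(x,1/k)\subset Q$;
\item[(c)] $A(\log M)^2\le ks\le M$.
\end{enumerate}
\end{definition}

\begin{theorem}[Local Pleijel inequality]\label{thmLocal}
There is a constant $C_d$, and for each $\eps\in(0,\frac1{10})$ a constant $A=A(d,\eps)$, with the following property. If $Q_1,\dots,Q_J$ are disjoint cubes which are $(\eps,A)$-admissible for $f_n$, with wave numbers $k_1,\dots,k_J$, then
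\[n-\mu(f_n)\ge(1-\gamma_d-C_d\eps)\,W_d\sum_{j=1}^Jk_j^d\,|Q_j|\,.\]
\end{theorem}

The constants do not depend on the potential outside the cubes.

\subsection{Constraints and conditions}

Theorem \ref{thmCounter} shows that some growth condition such as (b) is needed in Theorem \ref{thmLocal}. For $d\ge3$, it also shows that the upper bound on $V$ in \eqref{eqHyp} cannot be dropped. We do not claim that the exponent $1/4$ in Theorem \ref{thmGeneral} is optimal. Theorem \ref{thmPoly} does not assert \eqref{eqPleijel}. Potentials vanishing at infinity, which are also studied in \cite{CHH,CL}, are not considered here.

\subsection{Outline of the proof}

Courant's proof uses the space $E$ spanned by the restrictions of $f$ to its nodal domains. To improve on it, we add to $E$ the low Dirichlet modes of a cube. The obstacle is the interaction between the two spaces, which consists of integrals of $\ph|\nabla f|$ over pieces of the nodal set. The link between such integrals and the deficiency is known from \cite{BKS,CJM}.

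In section \ref{secLocal} we show that the interaction becomes harmless once a controlled number of nodal domains is discarded. The main tools are the inequalities of Logunov and Malinnikova \cite{LM}. The applications are in section \ref{secAppl}.

In section \ref{secCounter} we make the interaction as strong as possible. We arrange that the integrals over certain components of the nodal set approximate local averages of $\ph$ at a scale below the wavelength. They then cancel the contribution of a whole ball to the deficiency. The components are produced by Runge approximation, a method used to prescribe level sets by Enciso and Peralta-Salas \cite{EP}.

\section{Preliminary results}

\subsection{Nodal domains and the quadratic form}

For an eigenfunction $f$ with eigenvalue $\la$, we set
\[q(g,h)=\int\nabla g\cdot\nabla h+(V-\la)gh,\qquad q(g)=q(g,g)\,,\]
on the form domain $\{g\in H^1(\R^d):Vg^2\in L^1\}$. The following facts are standard. The function $f$ is locally $C^{1,1/2}$ and does not vanish on any open set. For each nodal domain $D$, the function $f_D=f\mathbf 1_D$ belongs to $H^1_0(D)$ and to the form domain, and $|f_D|$ is a weak subsolution of the equation. For bounded Lipschitz $\theta$ we have the localization formula
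\begin{equation}\label{eqIMS}
q(\theta f_D)=\int|\nabla\theta|^2f_D^2\,.
\end{equation}
In particular, $q$ vanishes identically on the space $E=\operatorname{span}\{f_D\}$, which has dimension $\mu(f)$.

\subsection{Unique continuation and approximation}

We use three known theorems.

\begin{theorem}[{\cite[Section 1.3, Lemma 4.2, Theorem 5.1]{LM}}]\label{thmLM}
Let $\operatorname{div}(\mathsf a\nabla h)=0$ in a domain of $\R^m$, with $\mathsf a$ symmetric, uniformly elliptic and Lipschitz. The constants below depend on $m$ and on the ellipticity and Lipschitz constants.
\begin{enumerate}
\item If $Q$ is a unit cube, $h\not\equiv0$ is a solution in $2Q$ and $F\subset Q$ has positive measure, then
\[\sup_Q|h|\le C\sup_F|h|\,\big(C/|F|\big)^{C(1+\log(\sup_{2Q}|h|/\sup_Q|h|))}\,.\]
\item If $h$ is a solution in $B_2$ and $\Sigma\subset B_1$ has $(m-1)$-dimensional Hausdorff content at least $c>0$, then
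\[\sup_{B_1}|\nabla h|\le C\big(\sup_\Sigma|\nabla h|\big)^\vartheta\big(\sup_{B_2}|\nabla h|\big)^{1-\vartheta}\,,\]
where $C$ and $\vartheta\in(0,1)$ also depend on $c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section 3]{BKl}, after \cite{BK}}]\label{thmBK}
Let $\Delta f=Uf$ in $\Om\subset\R^d$, with $|U|\le K$. Let $\Theta\subset\Om$ be bounded and measurable, with $\|f\|_{L^2(\Theta)}>0$. Suppose that $\rho=\sup_{y\in\Theta}|y-x|\ge1$, that $B(x,6\rho+2)\subset\Om$ and that $0<r\le\min(\operatorname{dist}(x,\Theta),\frac1{24})$. Then, with $C=C(d)$,
\[\|f\|^2_{L^2(B(x,r))}\ge(r/\rho)^{C(1+K^{2/3})\left(\rho^{4/3}+\log(\|f\|_{L^2(\Om)}/\|f\|_{L^2(\Theta)})\right)}\|f\|^2_{L^2(\Theta)}\,.\]
\end{theorem}

\begin{theorem}[Runge approximation \cite{Lax,Mal}]\label{thmRunge}
Let $P$ be smooth in an open ball $\Om$, and let $\mathcal K\subset\Om$ be compact with $\Om\setminus\mathcal K$ connected. Every solution of $\Delta v=Pv$ near $\mathcal K$ is a limit in $C^1(\mathcal K)$ of solutions in $\Om$.
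\end{theorem}

We will check condition (b) with the next lemma. Set $\omega_R(f)=1+\log\big(\|f\|_{L^2(B_{20R})}/\|f\|_{L^2(B_R)}\big)$.

\begin{lemma}\label{lemGrowth}
Let $R\ge1$, $k\ge24$ and $T\ge\max(R,k,\|V-\la\|_{L^\infty(B_{20R})})$. Every cube $Q\subset B_R$ satisfies condition (b) with any $M\ge T^C\omega_R(f)$, where $C=C(d)$.
\end{lemma}

\begin{proof}
Let $x\in B_R$ and $\Theta=B_R\setminus B(x,1/k)$. If $\|f\|_{L^2(\Theta)}\ge\frac12\|f\|_{L^2(B_R)}$, Theorem \ref{thmBK} gives
\[\|f\|_{L^2(B(x,1/k))}\ge\exp(-T^C\omega_R(f))\,\|f\|_{L^2(B_{20R})}\,.\]
Otherwise this inequality is obvious. We conclude with the elliptic estimate $\sup_{B_R}|f|\le T^C\|f\|_{L^2(B_{20R})}$.
\end{proof}

\section{The local Pleijel inequality}\label{secLocal}

In this section and in appendix \ref{appA}, $C$ and $c$ denote positive constants depending only on $d$. Other dependences are shown by subscripts.

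\subsection{Nodal domain estimates}

Consider one admissible cube $Q$. After a translation and a dilation, which multiplies $q$ by a positive constant, we can assume that $k=1$ and $Q=Q(\ell)$, where $Q(t)=(-t/2,t/2)^d$. We call $u$ the rescaled eigenfunction, normalized by $\sup_Q|u|=1$. Thus
\begin{equation}\label{eqScaled}
\Delta u+Pu=0\ \text{ and }\ |P-1|\le\eps\ \text{ in }Q,\qquad\sup_{B(x,1)}|u|\ge e^{-M}\ \text{ if }B(x,1)\subset Q\,,
\end{equation}
and $A(\log M)^2\le\ell\le M$. Taking $A$ large makes $\ell$ large. For $w\in H^1(Q)$, we measure the failure of the equation by
\[\|w\|_*=\sup\{q(w,\ph):\ph\in H^1_0(Q),\ \|\ph\|_{H^1}\le1\}\,.\]

We need three lemmas, proved in appendix \ref{appA}. The first is a version of the volume bound of Chanillo, Logunov, Malinnikova and Mangoubi \cite{CLMM}, and its proof follows their idea.

\begin{lemma}\label{lemVol}
If $D$ is a nodal domain and $x\in D\cap Q(\ell-6)$, then
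\[\sup_{B(x,1/2)}|u_D|\ge e^{-CM^2}\qquad\text{and}\qquad|D\cap B(x,1)|\ge M^{-C}\,.\]
\end{lemma}

\begin{lemma}\label{lemCrude}
Let $w=\sum c_Du_D\in E$. If $D$ and $D'$ both meet $Q(\ell-20)$, then $|c_D-c_{D'}|\le e^{CM^3}\|w\|_*$.
\end{lemma}

\begin{lemma}\label{lemStep}
Let $Q'$ be a cube of side $R\ge1$ with $4Q'\subset Q$. Suppose that $\|w\|_*\le1$ and that $w$ vanishes on a subset of $Q'$ of measure at least $\delta\in(0,\frac12]$. Then $y=\log(2+\|w\|_{L^2(Q')})$ and $y'=\log(2+\|w\|_{L^2(4Q')})$ satisfy
\[y\le C_R\log(1/\delta)\,(y'-y+1)\,.\]
\end{lemma}

\subsection{Construction of the test functions}

\begin{proposition}\label{propOne}
If $A=A(d,\eps)$ is large enough, there are subspaces $E'\subset E$ and $F\subset H^1_0(Q)$, and a linear map $\Psi:E'\to H^1_0(Q)$, such that:
\begin{enumerate}
\item $\operatorname{codim}E'\le(\gamma_d+C\eps)W_d\ell^d$ and $\dim F\ge(1-C\eps)W_d\ell^d$;
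\item all the elements of $E'$ vanish on some nodal domain;
\item for $w\in E'$, $\ph\in F$ and $g=\ph-\Psi w$, we have $2q(w,g)+q(g)\le0$, with equality only if $\ph=\Psi w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $E'$.} Take a grid of cubes of side $R=\lceil1/\eps\rceil$, and call \emph{cells} those contained in $Q(\ell-20)$. For each cell, choose a point $x$ such that $u(x)\ne0$ and $B(x,1)$ lies in the cell. Discard the nodal domain containing $x$. This removes at most $\eps\ell^d$ domains. Discard also every $D$ with
\[|D\cap Q|\ge\big(K_d/(1+3\eps)\big)^{d/2}\,.\]
There are at most $(1+3\eps)^{d/2}\gamma_dW_d\ell^d$ of these. Let $E'$ be spanned by the remaining $u_D$.

\emph{Step 2: a polynomial bound.} We claim that, for $w\in E'$,
\begin{equation}\label{eqPolyBound}
\|w\|_{L^2(Q((1-\eps)\ell))}\le M^{C_\eps}\|w\|_*\,.
\end{equation}
Since $c_D=0$ for the discarded domains, Lemma \ref{lemCrude} gives $|w|\le e^{CM^3}\|w\|_*$ in $Q(\ell-20)$. We may therefore assume $\|w\|_*=1$.

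Let $Y_i$ be the maximum of $\log(2+\|w\|_{L^2(Q')})$ over the cells $Q'$ whose distance to $\partial Q(\ell-20)$ is at least $3Ri$. Then $Y_0\le C_\eps M^3$. By Lemma \ref{lemVol}, $w$ vanishes on a subset of measure $M^{-C}$ of every cell. If $Q'$ occurs in $Y_{i+1}$, then $4Q'$ is covered by $5^d$ cells occurring in $Y_i$. Lemma \ref{lemStep} now gives, with $\beta=C_\eps\log M$,
\[(1+\beta)Y_{i+1}\le\beta(Y_i+C)\,,\qquad\text{that is,}\qquad Y_{i+1}-C\beta\le\frac\beta{1+\beta}(Y_i-C\beta)\,.\]
Hence $Y_i\le C\beta+C_\eps M^3e^{-i/(1+\beta)}$. Take $i=\lfloor\eps\ell/(12R)\rfloor$. Since $\ell\ge A(\log M)^2$, we get $Y_i\le C_\eps\log M$ when $A$ is large. The cells occurring in this $Y_i$ cover $Q((1-\eps)\ell)$ up to a null set, and there are at most $M^d$ of them. This proves \eqref{eqPolyBound}.

\emph{Step 3: exponential decay.} If $D$ was not discarded and meets $Q$, the Faber--Krahn inequality gives $\la_1^D(D\cap Q)\ge1+3\eps$. As $P\le1+\eps$, it follows that $q(\theta u_D)\ge\frac\eps2\|\theta u_D\|^2_{H^1}$ for Lipschitz $\theta$ with compact support in $Q$. By \eqref{eqIMS},
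\[\|\theta w\|^2_{H^1}\le\frac2\eps\int|\nabla\theta|^2w^2\qquad\text{for }w\in E'\,.\]
Choose $\theta=1$ on $Q(t)$, $\theta=0$ outside $Q(t+4/\sqrt\eps)$, and $|\nabla\theta|\le\sqrt\eps/2$. This yields $\|w\|^2_{H^1(Q(t))}\le\frac12\|w\|^2_{L^2(Q(t+4/\sqrt\eps))}$. Set $\tau=\eps/64$. Iterating and using \eqref{eqPolyBound}, we obtain for large $A$
\begin{equation}\label{eqSmall}
\|w\|_{H^1(Q((1-2\eps)\ell))}\le2e^{-c_\eps\ell}M^{C_\eps}\|w\|_*\le\tau\|w\|_*\,.
\end{equation}

\emph{Step 4: choice of $F$ and $\Psi$.} Let $F$ be spanned by the Dirichlet eigenfunctions of $-\Delta$ in $Q((1-2\eps)\ell)$ with eigenvalue at most $1-2\eps$. Counting lattice points gives the bound on $\dim F$ for large $\ell$. For $\ph\in F$ we have $q(\ph)\le-\frac\eps2\|\ph\|^2_{H^1}=-32\tau\|\ph\|_{H^1}^2$.

Let $\psi\in H^1_0(Q)$ represent the linear form $q(w,\cdot)$ for the $H^1$ scalar product, and set $\Psi w=\tau\psi$. Write $X=\|w\|_*=\|\psi\|_{H^1}$ and $Z=\|\ph\|_{H^1}$. In $Q$, the form $q$ is bounded by twice the product of the $H^1$ norms. With \eqref{eqSmall}, we find
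\begin{align*}
2q(w,g)+q(g)&\le4\tau XZ-2\tau X^2-32\tau Z^2+4\tau XZ+2\tau^2X^2\\
&\le-\tau\left((X-4Z)^2+16Z^2\right).
\end{align*}
This proves (3).
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmLocal}}

We may assume $J\ge1$. Let $E_j',F_j,\Psi_j$ be given by Proposition \ref{propOne} for $Q_j$, in the original variables. For $w\in\bigcap_jE_j'$ and $\ph_j\in F_j$, set
\[g_j=\ph_j-\Psi_jw,\qquad G=w+\sum_jg_j\,.\]
The cubes are disjoint and $q(w)=0$, so $q(G)=\sum_j\big(2q(w,g_j)+q(g_j)\big)\le0$.

Suppose that $G$ is orthogonal to all eigenfunctions with eigenvalue less than $\la_n$. Then $q(G)=0$ and $H_VG=\la_nG$. By (3), all the $\ph_j$ and $\Psi_jw$ vanish, so $G=w$. By (2) and unique continuation, $w=0$.

The spectral projection of $G$ below $\la_n$ is thus an injective linear function of $(w,\ph_1,\dots,\ph_J)$. Consequently,
\[n-1\ge\mu(f_n)-\sum_j\operatorname{codim}E_j'+\sum_j\dim F_j\,,\]
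and the theorem follows from (1).\qed

\section{Applications of the local inequality}\label{secAppl}

Unless stated otherwise, $\eps$ is fixed so that $\gamma_d+C_d\eps<1$, and $\la=\la_n$.

\subsection{Proof of Theorem \ref{thmPoly}}

Let $\|f_n\|_{L^2}=1$. By \eqref{eqHyp}, $\int|x|^af_n^2\le C(\la+1)$. So if $R=\la^p$ with $p>1/a$, then $\omega_R(f_n)\le2$ for large $n$. By Lemma \ref{lemGrowth},
\begin{equation}\label{eqB}
\text{condition (b) holds with $M=\la^{C_p}$ for all cubes in $B_{\la^p}$ and all }k\in[24,\la]\,.
\end{equation}
Here $p$ and $C_p$ can be increased at will. Let $Q$ be centered at $0$, of side $c\la^{1/b}$, with $c$ so small that $V\le\eps\la$ in $Q$. For large $n$, this cube is admissible with $k=\sqrt\la$. Theorem \ref{thmLocal} gives the lower bound on the deficiency.

Finally, \eqref{eqHyp} implies $H_V+1\ge c(-\Delta+|x|^a)$, so that $n\le C\la_n^{d/2+d/a}$ for large $n$. This gives the last assertion when $a=b$.\qed

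\subsection{Proof of Corollary \ref{corPoly}}

Let $m$ be the degree of $V$, let $Q_x=x+(0,1)^d$, and let $I(x)=\int_{Q_x}V$. The polynomial $I$ tends to $+\infty$, since otherwise translates of a bump function would contradict the compactness of the resolvent. By the Tarski--Seidenberg theorem \cite[Appendix A.2]{Hor}, $I(x)\ge|x|^{a_0}$ for some $a_0>0$ and all large $x$.

The Remez inequality for polynomials \cite{BG} gives $|\{V\le t\}\cap Q_x|\le C(t/I(x))^{1/m}$. Take $t=I(x)^{1/2}$, and use Hölder's inequality and the embedding $H^1(Q_x)\subset L^{2d/(d-1)}(Q_x)$. We get
\[\int_{Q_x}g^2\le I(x)^{-1/2}\int_{Q_x}Vg^2+CI(x)^{-1/(2md)}\|g\|^2_{H^1(Q_x)}\,.\]
Summing over $x\in\mathbb Z^d$ proves \eqref{eqHyp} with $a=a_0/(2md)$, and Theorem \ref{thmPoly} applies.

Now let $V=x^2y^2$. Simon \cite{Sim} proved that the spectrum is discrete and that $n\sim\pi^{-1}\la_n^{3/2}\log\la_n$. Fix small $\eps,\eta>0$ and let
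\[\Om_\la=\{|x|,|y|\le\la^{1-2\eta},\ x^2y^2\le(1-\eta)\la\}\,.\]
Consider the squares $Q_j$ of a grid of side $\la^{\eta-1/2}$ which meet $\Om_\la$. In each of them $|\nabla V|\le C\la^{3/2-2\eta}$, so the oscillation of $V$ is $O(\la^{1-\eta})$. By \eqref{eqB}, they are admissible for large $\la$, with $k_j^2=\sup_{Q_j}(\la-V)\ge\eta\la$.

Put $\sigma=\sqrt{1-\eta}$. Integrating first in $y$, for $\la^{2\eta-1/2}\le|x|\le\la^{1-2\eta}$, we obtain
\[W_2\sum_jk_j^2|Q_j|\ge\frac1{4\pi}\int_{\Om_\la}(\la-V)\ge\frac1\pi\Big(\sigma-\frac{\sigma^3}3\Big)\Big(\frac32-4\eta\Big)\la^{3/2}\log\la\,.\]
We apply Theorem \ref{thmLocal}, divide by $n$ and let $n\to\infty$. Letting $\eps,\eta\to0$ then gives \eqref{eqPleijel}.\qed

\subsection{Proof of Theorem \ref{thmGeneral}}

Fix $R\ge1$ and let $Q\subset B_R$ be a cube of side $R/\sqrt d$. For large $\la$, it satisfies (a) with $k=\sqrt\la$, and (b) with $M=\la^C\omega_R(f_n)$. Either (c) holds or it does not. Thus, for some $c=c(d)>0$ and all large $n$,
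\begin{equation}\label{eqAlt}
n-\mu(f_n)\ge cR^d\la_n^{d/2}\qquad\text{or}\qquad\omega_R(f_n)\ge\exp\big(cR^{1/2}\la_n^{1/4}\big)\,.
\end{equation}
Since $R$ is arbitrarily large, (1) follows.

If (2) fails, then for some $R$ the second alternative holds for all large $n$. In particular, $\|f_n\|^2_{L^2(B_R)}\le\la_n^{-d}\|f_n\|^2_{L^2(B_{20R})}$ for large $n$. As $V\ge0$, the heat kernel of $H_V$ is bounded by the free one, so $\sum_{\la_n\le\Lambda}f_n(x)^2\le C\Lambda^{d/2}$. Summing dyadically, we get $\sum_n\|f_n\|^2_{L^2(B_R)}<\infty$. This says that multiplication by $\mathbf 1_{B_R}$ is a Hilbert--Schmidt operator, which is false.\qed

\section{Potentials with infinitely many Courant-sharp eigenvalues}\label{secCounter}

We will create one Courant-sharp eigenvalue at a time, by changing the potential outside a given ball.

\begin{proposition}\label{propExt}
Let $V_0\ge0$ be smooth and tend to $+\infty$, and let $R\ge1$. For every sufficiently large $\la$, there is a smooth potential $V$ tending to $+\infty$ such that:
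\begin{enumerate}
\item $V=V_0$ in $B_R$ and $V\ge\min(V_0,\la/2)$ in $\R^d$; if $d\ge3$, then $V\ge V_0$ in $\R^d$;
\item $\la$ is a simple Courant-sharp eigenvalue of $H_V$;
\item its eigenfunction $u$ has a compact nodal set, on which $\nabla u\neq0$.
\end{enumerate}
\end{proposition}

\subsection{Wells and local averages}

Let $p(x)=|x|^2-d-1$. The first two eigenvalues of $-\Delta+p$ in $\R^d$ are $-1$ and $1$. We can therefore fix $\alpha=\alpha(d)$ such that its first Dirichlet eigenvalue in $(-\alpha,\alpha)^d$ is negative, and its second Neumann eigenvalue in $(-2\alpha,2\alpha)^d$ is at least $\frac12$.

Set $\kappa=\la/(4d+4)$. A \emph{well} is a closed cube $\Pi$ of side $4\alpha/\sqrt\kappa$. If $x_\Pi$ is its center, we let $p_\Pi(x)=\kappa\,p(\sqrt\kappa(x-x_\Pi))$. In $\Pi$ we have $-\la/4\le p_\Pi\le\alpha^2\la$. Let $e_\Pi>0$ be the first Neumann eigenfunction of $-\Delta+p_\Pi$ in $\Pi$.

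If $\int_\Pi\ph e_\Pi=0$, then $\int_\Pi(|\nabla\ph|^2+p_\Pi\ph^2)$ is at least $\frac\kappa2\int_\Pi\ph^2$. It is also at least $\int_\Pi(|\nabla\ph|^2-(d+1)\kappa\ph^2)$. A convex combination gives, for large $\la$ and $c_0=1/(4d+6)$,
\begin{equation}\label{eqWell}
\int_\Pi\left(|\nabla\ph|^2+(p_\Pi-1)\ph^2\right)\ge c_0\|\ph\|^2_{H^1(\Pi)}\qquad\text{if }\int_\Pi\ph e_\Pi=0\,.
\end{equation}

Put $B=B_{R+2}$. Choose a smooth $U\ge V_0$ such that $U=V_0$ in $B_R$ and $U\ge V_0+(\alpha^2+2)\la$ outside $B_{R+1}$.

Let $Q_1,\dots,Q_J$ be the cubes of a grid of side $s=c\la^{-1/2}$ which meet $B_{R+1}$, where $c=c(d)$ is small. For large $\la$ they lie in $B$, and $J\le C(d)R^d\la^{d/2}$. Write $x=(x',x_d)$. Choose \emph{distinct} numbers $t_j$ such that the hyperplane $\{x_d=t_j\}$ meets the interior of $Q_j$. Let $m_j(\ph)$ be the mean of $\ph$ over this section of $Q_j$. The Poincaré and trace inequalities give $\int_{Q_j}\ph^2\le Cs^2\int_{Q_j}|\nabla\ph|^2+Cs^dm_j(\ph)^2$. Hence, if $c$ is small enough,
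\begin{equation}\label{eqCube}
\int_{Q_j}\left(|\nabla\ph|^2-\la\ph^2\right)\ge\tfrac12\|\ph\|^2_{H^1(Q_j)}-C_\la\,m_j(\ph)^2\,.
\end{equation}
We fix $\eta>0$ such that $4JC_\la\eta^2\le c_0/2$.

\subsection{Construction of the nodal set}

\begin{lemma}\label{lemNodal}
There are a function $u_1\in C^\infty(\R^d)$, with zero set $S$, and wells $\Pi_1,\dots,\Pi_I$, such that:
\begin{enumerate}
\item $S$ is compact, $\nabla u_1\ne0$ on $S$, and $\Delta u_1=(U-\la)u_1$ near $\overline B$;
\item $S$ has components $S_1,\dots,S_J$ satisfying
\[\Big|\int_{S_j\cap B}\ph|\nabla u_1|\,d\sigma-m_j(\ph)\Big|\le\eta\|\ph\|_{H^1(\R^d)}\qquad\text{for all }\ph\in H^1(\R^d)\,;\]
\item $\R^d\setminus(\overline B\cup S)$ has $I$ components $\Om_1,\dots,\Om_I$, which lie in distinct nodal domains of $u_1$, and $\Pi_i\subset\Om_i$;
\item if $d\ge3$, the wells lie in $B_{CR}$, with $C=C(d)$.
\end{enumerate}
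\end{lemma}

\begin{proof}
\emph{Step 1: inside $B$.} Choose smooth positive functions $\rho_j(x')$ which approximate, in $L^2(\{|x'|<R+3\})$, the density of $m_j$. We do this so well that the form $\ph\mapsto\int_{B\cap\{x_d=t_j\}}\ph\rho_j$ is within $\eta/2$ of $m_j$ in $H^{-1}(\R^d)$.

For small $h$, the slabs $\{|x'|<R+4,\ |x_d-t_j|<h\}$ have disjoint closures, and the maximum principle holds in them for $\Delta-(U-\la)$. Let $v_j$ solve $\Delta v_j=(U-\la)v_j$ in the $j$-th slab, with boundary values $(x_d-t_j)\rho_j(x')$. The latter function solves the equation up to an error $O(h)$. Using the barrier $h^2-(x_d-t_j)^2$, we see that it differs from $v_j$ by $O(h^3)$. By interior estimates, the gradients differ by $O(h^2)$ in
\[\Sigma_j=\{|x'|\le R+3,\ |x_d-t_j|\le h/2\}\,.\]

The union of the $\Sigma_j$ has connected complement. Theorem \ref{thmRunge} gives a solution $u_0$, in a large ball, with $\|u_0-v_j\|_{C^1(\Sigma_j)}<h^2$ for all $j$. By the same theorem, there are finitely many solutions with no common zero on $\overline B$. We add to $u_0$ a small generic combination of these. By Sard's theorem, $0$ is then a regular value of $u_0$ near $\overline B$, and of $u_0|_{\partial B}$.

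For small $h$, the zero set of $u_0$ in $\Sigma_j$ is a graph $x_d=h_j(x')$. As $h\to0$, we have $h_j\to t_j$ in $C^1$, and $|\nabla u_0|-\rho_j\to0$ uniformly on the graph. The part $Z_j$ of the graph in $\overline B$ is a disc, and is a component of $\{u_0=0\}\cap\overline B$. We have the elementary estimates
\[\|\ph(\cdot,h_j(\cdot))\|_{L^2}\le\|\ph\|_{H^1},\qquad\|\ph(\cdot,h_j(\cdot))-\ph(\cdot,t_j)\|_{L^2}\le\|h_j-t_j\|_\infty^{1/2}\|\ph\|_{H^1}\,.\]
They show that $\ph\mapsto\int_{Z_j}\ph|\nabla u_0|\,d\sigma$ is within $\eta$ of $m_j$ in $H^{-1}(\R^d)$ if $h$ is small. We fix such an $h$.

\emph{Step 2: reflection.} By transversality, $\partial B$ has collar coordinates $(y,t)\in\partial B\times(-\delta,\delta)$ in which the sign of $u_0$ does not depend on $t$. Pick $x_0\in B$ with $u_0(x_0)\ne0$. By uniqueness of collars, an inversion can be modified into a diffeomorphism $\iota:\overline B\setminus\{x_0\}\to\R^d\setminus B$ which is given by $(y,t)\mapsto(y,-t)$ near $\partial B$.

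Just outside $\partial B$, the functions $u_0$ and $u_0\circ\iota^{-1}$ have the same sign and the same regular zero set. Gluing them with a cut-off function gives $u_1$ satisfying (1). Property (2) holds with $S_j=Z_j\cup\iota(Z_j)$.

Call \emph{outer domains} the components of $\R^d\setminus(\overline B\cup S)$. They are the images under $\iota$ of the finitely many nodal domains of $u_0|_B$, with $x_0$ removed. Consider the continuous map equal to the identity in $\overline B$ and to $\iota^{-1}$ outside. It preserves the sign of $u_1$, so distinct outer domains lie in distinct nodal domains of $u_1$.

\emph{Step 3: merging, when $d\ge3$.} The hypersurfaces $S_j$ cut $\R^d$ into $J+1$ regions. The part of each region outside $\overline B$ is connected, being the reflection of one of the slices into which the discs $Z_j$ cut $B$. The outer domains in one region therefore form a connected bipartite adjacency graph.

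If there are at least three of them, then two domains $\Om,\Om''$ of the same sign are adjacent to a third one $\Om'$. Join $\Om$ to $\Om''$ by an arc through $\Om'$, and change the sign of $u_1$ in a thin tube around the arc, keeping the zero set smooth and regular. This merges $\Om$ and $\Om''$. Since $d\ge3$, it does not disconnect $\Om'$. It does not affect $\overline B$ or the $S_j$.

After finitely many such operations, each region contains at most two outer domains, of opposite signs. The outer domains still lie in distinct nodal domains, and now their number is $I\le2J+2$.

\emph{Step 4: the wells.} Choose $I$ disjoint wells outside $\overline B$. If $d\ge3$, their total volume is at most $C(d)R^d$, so they can be placed as in (4). The manifold $\R^d\setminus\overline B$ is connected and has dimension at least $2$. Hence it has a compactly supported diffeomorphism $\Phi$ with $\Phi(\Pi_i)\subset\Om_i$ for all $i$: contract each well towards its center, then move the centers. Replace $u_1$ by $u_1\circ\Phi$.
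\end{proof}

\subsection{Construction of the potential}

\begin{lemma}\label{lemPot}
There is a smooth function $u$, with the same sign as $u_1$ and with $\nabla u\ne0$ on $S$, such that:
\begin{enumerate}
\item $V=\la+\Delta u/u$ extends smoothly to $\R^d$, and $u$ is an eigenfunction of $H_V$;
\item $V=U$ in $B$, $V\ge\la+p_{\Pi_i}-1$ in $\Pi_i$, and $V\ge U-1$ outside the wells;
\item $\big|\int_{S_j}\ph|\nabla u|\,d\sigma-m_j(\ph)\big|\le2\eta\|\ph\|_{H^1(\R^d)}$ for all $j$ and all $\ph\in H^1(\R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a smooth function equal to $U-\la$ outside the wells, with $P\ge p_{\Pi_i}$ in $\Pi_i$ and $P=p_{\Pi_i}$ in the concentric cube of half the side. It exists because $U-\la\ge p_{\Pi_i}$ in $\Pi_i$.

\emph{Step 1: the weights.} Let $u_2=\chi u_1$, where $\chi>0$ is smooth and equal to $1$ near $\overline B$. We take $\|\chi\|_{L^2(S\setminus B)}$ so small that, by the trace theorem, (3) holds for $u_2$. We also require that $|u_2|$ coincide near infinity with the ground state of $H_{2U}$. Then $\Delta u_2/u_2=2U-\mathrm{const}\ge P$ near infinity.

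\emph{Step 2: the equation on $S$.} Let $r=\Delta u_2-Pu_2$, which vanishes near $\overline B$. For smooth $a_1,a_2$, near $S$ we have
\[\Delta(a_1u_2^2)=2a_1|\nabla u_2|^2+O(u_2),\qquad\Delta(a_2u_2^3)=6a_2u_2|\nabla u_2|^2+O(u_2^2)\,.\]
Near $S$, take $a_1=-r/(2|\nabla u_2|^2)$. Then $(\Delta-P)(u_2+a_1u_2^2)=r_1u_2$ with $r_1$ smooth, and we take $a_2=-r_1/(6|\nabla u_2|^2)$. Both functions vanish near $\overline B$. Cut them off outside a neighborhood of $S$ so thin that $|a_1u_2+a_2u_2^2|\le\frac12$, and set $u_3=u_2+a_1u_2^2+a_2u_2^3$.

Then $u_3$ has the sign of $u_2$, and the same gradient on $S$. The function $\Delta u_3/u_3-P$ is smooth, vanishes on $S\cup\overline B$, and is nonnegative near infinity. So the set
\[\mathcal K_i=\{x\in\Om_i:\Delta u_3/u_3\le P-1\}\]
is a compact subset of $\Om_i$.

\emph{Step 3: subsolutions.} Choose a smooth bounded connected open set $\Om_i'\Subset\Om_i$ containing $\mathcal K_i\cup\Pi_i$. By the choice of $\alpha$, the first Dirichlet eigenvalue $-\nu$ of $-\Delta+P$ in $\Om_i'$ is negative. Let $e>0$ be its eigenfunction.

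Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,\delta/2]$ and $\Theta'=1$ on $[\delta,\infty)$. Then $0\le t\Theta'(t)-\Theta(t)\le\delta$. The nonnegative function $g_i=\Theta(e)\in C_c^\infty(\Om_i)$ satisfies
\[\Delta g_i-Pg_i=\Theta''(e)|\nabla e|^2+P\big(e\Theta'(e)-\Theta(e)\big)+\nu e\,\Theta'(e)\,.\]
This is nonnegative in $\Om_i\setminus\Pi_i$, where $P>0$. It is positive on $\mathcal K_i\cup\Pi_i$ if $\delta$ is small.

Let $\sigma_i$ be the sign of $u_3$ in $\Om_i$, and set $u=u_3+T\sum_i\sigma_ig_i$. In $\Om_i$,
\[\Delta|u|-(P-1)|u|=\big(\Delta|u_3|-(P-1)|u_3|\big)+T\big(\Delta g_i-Pg_i+g_i\big)\,.\]
The first term is positive outside $\mathcal K_i$. The second is nonnegative, and dominates on $\mathcal K_i$ for large $T$. Thus $V-\la\ge P-1$ everywhere.

Since $u=u_3$ near $S\cup\overline B$, the potential $V$ is smooth, and (2) and (3) hold. Near infinity, $|u|$ is the ground state of $H_{2U}$ and $V-2U$ is constant. Hence $u$ lies in the form domain of $H_V$ and is an eigenfunction.
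\end{proof}

\subsection{Counting the eigenvalues}

We now prove Proposition \ref{propExt}. Outside the wells, $V\ge V_0$. In the wells, $V\ge\frac34\la-1\ge\la/2$. If $d\ge3$, the wells lie in a ball independent of $\la$, where $V_0\le\la/2$ for large $\la$. This gives (1), and (3) is already known.

To prove (2), let $E^\circ$ be the space of all $\ph$ in the form domain such that $q(w,\ph)=0$ for every $w\in E$. It contains $E$. We claim that
\begin{equation}\label{eqClaim}
\ph\in E^\circ\ \text{ and }\ q(\ph)\le0\quad\Longrightarrow\quad\ph\in E\,.
\end{equation}
Subtracting an element of $E$ from $\ph$ changes neither hypothesis. The wells lie in distinct nodal domains, so we can assume that $\int_{\Pi_i}\ph e_{\Pi_i}=0$ for all $i$.

Let $G_j$ be the bounded component of $\R^d\setminus S_j$. Then $u\mathbf 1_{G_j}\in E$, and Green's formula gives
\[0=q(u\mathbf 1_{G_j},\ph)=\pm\int_{S_j}\ph|\nabla u|\,d\sigma\,.\]
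Therefore $|m_j(\ph)|\le2\eta\|\ph\|_{H^1}$. In the cubes $Q_j$ we use $V\ge0$ and \eqref{eqCube}. In the wells we use \eqref{eqWell}. Everywhere else, $V-\la\ge1$. Adding up, we get
\[q(\ph)\ge c_0\|\ph\|_{H^1}^2-C_\la\sum_jm_j(\ph)^2\ge\frac{c_0}2\|\ph\|^2_{H^1}\,.\]
So $\ph=0$, and \eqref{eqClaim} is proved.

Let $X$ be spanned by the eigenfunctions of $H_V$ with eigenvalue at most $\la$, and let $\ph\in X\cap E^\circ$. By \eqref{eqClaim}, $\ph\in E$. Then $q(\ph)=0$, so $\ph$ is an eigenfunction for $\la$ or is zero. In particular $\ph=\sum c_Du_D$ is smooth. As $\nabla u\ne0$ on $S$, all the $c_D$ are equal. Thus $X\cap E^\circ=\R u$.

Since $q(u,\cdot)=0$, the space $E^\circ$ has codimension at most $\mu(u)-1$. It follows that $\dim X\le\mu(u)$. If $n$ is the smallest index with $\la_n=\la$, Courant's theorem gives
\[\mu(u)\le n\le\dim X\le\mu(u)\,.\]
So $\la$ is simple and Courant-sharp.\qed

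\subsection{Completing the proof of Theorem \ref{thmCounter}}

We need two more lemmas, proved in appendix \ref{appB}.

\begin{lemma}\label{lemStable}
Let $V^\sharp$ be a potential given by Proposition \ref{propExt}, with $\la=\la_n(V^\sharp)$, and let $L>\la_{n+1}(V^\sharp)+2$. The following holds for all large $R$ and small $\eps$. If $V\ge0$ is continuous and tends to $+\infty$, $|V-V^\sharp|\le\eps$ in $B_R$, and $V\ge L$ outside $B_R$, then $\la_n(V)$ is simple and Courant-sharp, and $|\la_n(V)-\la|\le1$.
\end{lemma}

\begin{lemma}\label{lemEntire}
Let $F$ be continuous and real on $\R^d$, and let $\delta>0$. There is an entire function $G$, real on $\R^d$, with $|F-G|\le\delta$ on $\R^d$. If $F=0$ in $B_R$, we can also require $|G(z)|\le\delta$ for $z\in\mathbb C^d$, $|z|\le R/3$.
\end{lemma}

Let $W$ be the given continuous function, with $W=0$ if $d=2$. Start from an entire $V_0\ge|W|+|x|^2+2$, and set $L_0=2$. At stage $j\ge1$, we proceed as follows.

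\begin{enumerate}
\item Apply Proposition \ref{propExt} to $V_{j-1}$, with radius $\max(3j,R_1,\dots,R_{j-1})$ and an eigenvalue $\la^{(j)}\ge2L_{j-1}+2$. Call the resulting potential $V_j^\sharp$.
\item Choose $L_j>\la^{(j)}$, $R_j$ and $\eps_j$ as in Lemma \ref{lemStable}, with $V_j^\sharp\ge L_j+1$ outside $B_{R_j}$.
\item Apply Lemma \ref{lemEntire} to $V_j^\sharp-V_{j-1}$, with $\delta_j=2^{-j}\min(1,\eps_1,\dots,\eps_j)$. Call the result $G_j$, and set $V_j=V_{j-1}+G_j$.
\end{enumerate}

We have $V_j\ge\min(V_{j-1},L_{j-1}+1)-\delta_j$. So every $V_j$ is at least $1$, and it tends to $+\infty$ because $V_j^\sharp$ does. The construction can therefore continue. Since $|G_j(z)|\le2^{-j}$ for $|z|\le j$, the $V_j$ converge to an entire function $V$.

For each $j$, we have $|V-V_j^\sharp|\le\sum_{i\ge j}\delta_i\le\eps_j$ in $B_{R_j}$. We also have $V\ge\min(V_j^\sharp,L_j+1)-1$ everywhere, so $V\ge L_j$ outside $B_{R_j}$. As $L_j\to\infty$, the potential $V$ tends to $+\infty$. By Lemma \ref{lemStable}, $H_V$ has a simple Courant-sharp eigenvalue within distance $1$ of each $\la^{(j)}$, and $\la^{(j)}\to\infty$. If $d\ge3$, then moreover $V\ge V_0-1>W$.\qed

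\appendix

\section{Proofs of Lemmas \ref{lemVol}, \ref{lemCrude} and \ref{lemStep}}\label{appA}

We first transfer Theorem \ref{thmLM}(1) to equation \eqref{eqScaled} by the usual device of adding a variable. Let $Q'$ be a cube of side $R\ge1$ with $3Q'\subset Q$, and let $\widetilde Q=Q'\times(-R/2,R/2)$. Solve $\Delta\phi=(4-P)\phi$ in $3Q'$, with $\phi=1$ on the boundary. Then $c_R\le\phi\le1$ and $|\nabla\phi|\le C_R$ in $2Q'$.

If $h(x,t)$ solves $\Delta_{x,t}h=(4-P)h$, then $\operatorname{div}(\phi^2\nabla(h/\phi))=0$. Hence, for $F\subset\widetilde Q$,
\begin{equation}\label{eqRemez}
\sup_{\widetilde Q}|h|\le\sup_F|h|\,\big(C_R/|F|\big)^{C_R(1+\log(\sup_{2\widetilde Q}|h|/\sup_{\widetilde Q}|h|))}\,.
\end{equation}
Taking $R=2$ and $h=u(x)e^{2t}$, and using \eqref{eqScaled}, we obtain
\begin{equation}\label{eqSub}
\big|B(x,1)\cap\{|u|\le m\}\big|\le Cm^{c/M}\qquad\text{for }x\in Q(\ell-6),\ m>0\,.
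\end{equation}

\subsection{Proof of Lemma \ref{lemVol}}

Let $m(r)=\sup_{B(x,r)}|u_D|$. The function $|u_D(y)|e^{2t}$ is subharmonic, so the mean value inequality gives
\begin{equation}\label{eqMean}
m(r-\rho)\le C_0\,\rho^{-d}\,|D\cap B(x,r)|\,m(r)\qquad\text{for }0<\rho<r\le1\,,
\end{equation}
with $C_0=C_0(d)$. By \eqref{eqSub}, $|D\cap B(x,r)|\le Cm(r)^\vartheta$, where $\vartheta=c/M$.

The numbers $y_j=-\log m(2^{-j})$, $j\ge1$, thus satisfy $y_{j+1}\ge(1+\vartheta)y_j-Cj$. It follows that
\[(1+\vartheta)^{-j}y_j\ge(1+\vartheta)^{-1}y_1-C\vartheta^{-2}\,.\]
But $y_j\le-\log|u(x)|$ is bounded. Hence $y_1\le CM^2$, which is the first estimate.

Now take $\rho=(2C_0|D\cap B(x,1)|)^{1/d}$. If $\rho<\frac12$, iterating \eqref{eqMean} gives $m(1/2)\le2^{-\lfloor1/(2\rho)\rfloor}$. So $1/\rho\le CM^2$ in all cases, which is the second estimate.\qed

\subsection{Proof of Lemma \ref{lemCrude}}

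Let $\eta=\exp(-C_1M^3)$, with $C_1=C_1(d)$ to be chosen. Call a point $z\in Q(\ell-8)$ \emph{strong} if $u(z)=0$ and $|\nabla u(z)|>\eta$.

The $C^{1,1/2}$ norm of $u$ is locally bounded by $C$ in $Q(\ell-2)$. So in a cylinder of size $c\eta^2$ centered at a strong point, the nodal set is a $C^1$ graph of small slope on which $|\nabla u|\ge\eta/2$. It separates a positive nodal domain $D_+$ from a negative one $D_-$, and we say that these are \emph{linked}. For $\psi$ supported in the cylinder, Green's formula gives
\[q(w,\psi)=-(c_{D_+}-c_{D_-})\int_{\{u=0\}}\psi|\nabla u|\,d\sigma\,.\]
Taking a bump function for $\psi$, we get $|c_{D_+}-c_{D_-}|\le\eta^{-C}\|w\|_*$. By Lemma \ref{lemVol} and $\ell\le M$, at most $M^C$ nodal domains meet $Q(\ell-6)$. It is therefore enough to show that $D$ and $D'$ are joined by a chain of links.

Suppose that they are not. Let $G$ be the union of $D$, of the domains joined to $D$ by chains, and of the strong points adjacent to these domains. The set $G$ is open and disjoint from $D'$, and
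\[\partial G\cap Q(\ell-8)\subset\Sigma:=\{u=0,\ |\nabla u|\le\eta\}\,.\]
By Lemma \ref{lemVol} and the gradient bound, $D$ and $D'$ contain balls of radius $s=e^{-CM^2}$ centered in $Q(\ell-19)$. Sliding one ball to the other, we find a ball $B'=B(x,s)$, with $x\in Q(\ell-19)$, such that $|G\cap B'|=|B'|/2$.

Every segment from $G\cap B'$ to $B'\setminus G$ meets $\Sigma$. On the other hand, the pairs of points of $B'$ whose segment meets a given ball of radius $r$ form a set of measure at most $Cr^{d-1}s^{d+1}$. So $\Sigma\cap B'$ has $(d-1)$-dimensional Hausdorff content at least $cs^{d-1}$.

In a ball about $x$ whose radius depends only on $d$, the equation $\Delta\phi+P\phi=0$ has a solution with $\frac12\le\phi\le2$ and $|\nabla\phi|\le C$. The function $h=u/\phi$ solves $\operatorname{div}(\phi^2\nabla h)=0$. It satisfies $|\nabla h|\le C$ in $B(x,2s)$, and $|\nabla h|\le2\eta$ on $\Sigma\cap B'$. Theorem \ref{thmLM}(2), rescaled to $B'$, gives $|\nabla h|\le C\eta^\vartheta$ in $B'$, with $\vartheta=\vartheta(d)>0$.

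Since $h$ has a zero in $B'$, we obtain $|u|\le C\eta^\vartheta$ in $B'$. Then \eqref{eqSub} yields
\[e^{-CM^2}\le|B'|\le C\exp(-c\,\vartheta\,C_1M^2)\,,\]
which is false if $C_1$ is large enough.\qed

\subsection{Proof of Lemma \ref{lemStep}}

Let $\widetilde w=w(x)e^{2t}$ and $\mathcal L=-\Delta_{x,t}+4-P$. Since $\|w\|_*\le1$, the distribution $\mathcal L\widetilde w=e^{2t}(-\Delta-P)w$ has norm at most $C_R$ in $H^{-1}(4\widetilde Q)$. The operator $\mathcal L$ is coercive. We can thus write $\widetilde w=h+v$ in $4\widetilde Q$, with $\mathcal Lh=0$ and $\|v\|_{H^1}\le C_R$.

We have $h=-v$ where $\widetilde w$ vanishes. By Chebyshev's inequality, $|h|\le C_R\delta^{-1/2}$ on a set $F\subset\widetilde Q$ of measure at least $\delta/2$. Elliptic estimates give $\sup_{2\widetilde Q}|h|\le C_Re^{y'}$.

If $y$ is bounded by a constant depending on $R$, there is nothing to prove, because $y'\ge y$. Otherwise $\sup_{\widetilde Q}|h|\ge c_Re^y$, and taking logarithms in \eqref{eqRemez} gives the result.\qed

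\section{Proofs of Lemmas \ref{lemStable} and \ref{lemEntire}}\label{appB}

\subsection{Proof of Lemma \ref{lemStable}}

Suppose that the conclusion fails for a sequence $V_k$, with $R_k\to\infty$ and $\eps_k\to0$. Then $V_k\to V^\sharp$ locally uniformly, and $V_k\ge L-1$ outside a fixed ball. Compactly supported test functions give $\limsup\la_i(V_k)\le\la_i(V^\sharp)<L-2$ for $i\le n+1$.

The corresponding normalized eigenfunctions $f$ are bounded in $H^1$. If $\theta$ vanishes in the fixed ball, the localization formula gives $\int\theta^2f^2\le\int|\nabla\theta|^2f^2$ for large $k$. Their $L^2$ tails are therefore uniformly small, and they are precompact in $L^2$. Their limits are orthonormal eigenfunctions of $H_{V^\sharp}$. It follows that $\la_i(V_k)\to\la_i(V^\sharp)$ for $i\le n+1$. In particular $\la_n(V_k)$ is simple for large $k$. By elliptic estimates, its eigenfunction $f_{n,k}$, suitably normalized, converges to $u$ locally uniformly.

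Choose one point in each of the $n$ nodal domains of $u$. Two such points where $u$ has the same sign are separated by a compact hypersurface on which $u$ has the opposite sign, namely a small parallel displacement of a component of the nodal set. For large $k$, the $n$ points thus lie in distinct nodal domains of $f_{n,k}$. By Courant's theorem $\mu(f_{n,k})=n$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lemEntire}}

This is Whitney's argument \cite{Whi}. Write $F=\sum_{k\ge1}F_k$, where $F_k$ is continuous, has compact support, and vanishes in $B_{r_k}$, with $r_k\to\infty$. If $F=0$ in $B_R$, we take all $r_k\ge R$.

The convolution of $F_k$ with the heat kernel at time $t$ is entire, and tends to $F_k$ uniformly on $\R^d$ as $t\to0$. When $r_k>0$, it tends to $0$ uniformly on $\{z\in\mathbb C^d:|z|\le r_k/3\}$. Indeed, $\operatorname{Re}\sum_i(z_i-y_i)^2\ge r_k^2/3$ there, for $|y|\ge r_k$. Choose $t=t_k$ so that both errors are at most $2^{-k}\delta$, and sum over $k$.\qed

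\begin{thebibliography}{CLMM}

\bibitem[BM]{BM} P. Bérard and D. Meyer, Inégalités isopérimétriques et applications, \emph{Ann. Sci. École Norm. Sup.} 15 (1982).

\bibitem[BKS]{BKS} G. Berkolaiko, P. Kuchment and U. Smilansky, Critical partitions and nodal deficiency of billiard eigenfunctions, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem[BK]{BK} J. Bourgain and C. Kenig, On localization in the continuous Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005).

\bibitem[BKl]{BKl} J. Bourgain and A. Klein, Bounds on the density of states for Schrödinger operators, \emph{Invent. Math.} 194 (2013).

\bibitem[BG]{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973).

\bibitem[CLMM]{CLMM} S. Chanillo, A. Logunov, E. Malinnikova and D. Mangoubi, Local version of Courant's nodal domain theorem, \emph{J. Differential Geom.} 126 (2024).

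\bibitem[Cha]{Cha} P. Charron, A Pleijel-type theorem for the quantum harmonic oscillator, \emph{J. Spectr. Theory} 8 (2018).

\bibitem[CHH]{CHH} P. Charron, B. Helffer and T. Hoffmann-Ostenhof, Pleijel's theorem for Schrödinger operators with radial potentials, \emph{Ann. Math. Québec} 42 (2018).

\bibitem[CL]{CL} P. Charron and C. Léna, Pleijel's theorem for Schrödinger operators, arXiv:2105.12450.

\bibitem[Cou]{Cou} R. Courant, Ein allgemeiner Satz zur Theorie der Eigenfunktionen selbstadjungierter Differentialausdrücke, \emph{Nachr. Ges. Wiss. Göttingen} (1923).

\bibitem[CJM]{CJM} G. Cox, C. Jones and J. Marzuola, Manifold decompositions and indices of Schrödinger operators, \emph{Indiana Univ. Math. J.} 66 (2017).

\bibitem[DFV]{DFV} N. De Ponti, S. Farinelli and I. Y. Violo, Pleijel nodal domain theorem in non-smooth setting, arXiv:2307.13983.

\bibitem[EP]{EP} A. Enciso and D. Peralta-Salas, Submanifolds that are level sets of solutions to a second-order elliptic PDE, \emph{Adv. Math.} 249 (2013).

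\bibitem[FH]{FH} R. L. Frank and B. Helffer, Pleijel's theorem for a class of degenerate elliptic operators, arXiv:2606.04951.

\bibitem[Hör]{Hor} L. Hörmander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem[Lax]{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956).

\bibitem[Lén]{Len} C. Léna, Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions, \emph{Ann. Inst. Fourier} 69 (2019).

\bibitem[LM]{LM} A. Logunov and E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, \emph{Proc. ICM 2018}, arXiv:1711.10076.

\bibitem[Mal]{Mal} B. Malgrange, Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution, \emph{Ann. Inst. Fourier} 6 (1956).

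\bibitem[Pee]{Pee} J. Peetre, A generalization of Courant's nodal domain theorem, \emph{Math. Scand.} 5 (1957).

\bibitem[Ple]{Ple} Å. Pleijel, Remarks on Courant's nodal line theorem, \emph{Comm. Pure Appl. Math.} 9 (1956).

\bibitem[Pol]{Pol} I. Polterovich, Pleijel's nodal domain theorem for free membranes, \emph{Proc. Amer. Math. Soc.} 137 (2009).

\bibitem[Sim]{Sim} B. Simon, Nonclassical eigenvalue asymptotics, \emph{J. Funct. Anal.} 53 (1983).

\bibitem[Whi]{Whi} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934).

\end{thebibliography}

\end{document}
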